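\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}

\title{Minimal representations: spherical vectors and intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an unramified simply connected simple group of type $D_k$ or $E_k$ over a non-archimedean local field. For split $G$, Kazhdan and Polishchuk computed the spherical vector in the Heisenberg model of the minimal representation, and conjectured that it comes from certain Goresky--MacPherson extensions. We extend their formula to the non-split groups and prove the conjecture for all these groups, in equal and in mixed characteristic. We also show that the sheaves in question are pointwise pure, which determines the cohomology of all their stalks.
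\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

Let $F$ be a non-archimedean local field with ring of integers $\OO$ and uniformizer $\pi$. The minimal representation of a group $G$ of type $D_k$ or $E_k$ over $F$ has a model in functions $f(y,x_0,x)$, where $y\in F^*$, $x_0\in F$, and $x$ lies in a Jordan algebra with cubic norm $N$. This model goes back to \cite{K} and \cite{KS}; see \cite{R} and \cite{GS} for other forms of $G$. For split $G$, the spherical vector in it was found in \cite{KPW} over $\mathbb R$ and $\mathbb C$, and in \cite[Theorem 1.1.3]{KP} over $F$. The analogous formula for the models attached to abelian unipotent radicals is due to Savin and Woodbury \cite{SW}. The global results of \cite{KP} were refined, over function fields, by Gurevich and Kazhdan \cite{GK}.

The restriction $f_l$ of the spherical vector to $y=\pi^l$ is a function of $(x_0,x)$ modulo $\pi^l$. Where $x_0$ is a unit, it equals $\psi(-N(x)/x_0\pi^l)$, the trace function of a local system of rank one. In \cite[\S5]{KP} it is conjectured that $f_l$ is the trace function of the Goresky--MacPherson extension $\KK_l$ of this local system. To our knowledge this has remained open. The closest geometric results we know concern $\operatorname{SO}_{2k}$, for which Lafforgue and Lysenko \cite{LL} constructed a perverse sheaf corresponding to the minimal automorphic representation.

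In this paper we prove three results, with no restriction on $F$, on its residue characteristic, or on $l$. First, we give the formula for the spherical vector for every unramified group of type $D_k$ or $E_k$, including ${}^2D_k$, ${}^3D_4$ and ${}^2E_6$ (Theorem \ref{sphthm}). Second, we prove the conjecture for all these groups (Theorem \ref{icthm}(i)). Third, we show that $\KK_l$ is pointwise pure (Theorem \ref{icthm}(ii)). Thus each term in the formula of \cite{KP} is the contribution of one cohomology class in a stalk. Groups without a hyperspecial subgroup and covering groups are not treated here.

Our proof does not use the formula of \cite{KP}. We check directly that the proposed function is invariant under the Fourier transform, by reducing to a function on a quadric. (For the Fourier transform of $\psi(N(x)/x_0)$ itself, see \cite{EKP}.) An observation from \cite[\S5]{KP} then identifies it with the spherical vector. The trace function of $\KK_l$ has the same symmetries, so it differs from $f_l$ by terms coming from $f_{l-2},f_{l-4},\ldots$. As in Kazhdan--Lusztig theory \cite{KL}, we eliminate these terms by combining a bound on weights with Verdier duality. The main point is that duality can be computed on one line, onto which the whole space contracts. In the triality case there is no such rational line, and we use a multiplicity one property instead. Purity of stalks is proved by induction, starting from $D_4$, by means of hyperbolic localization.

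Section \ref{formsec} contains the statements. Section \ref{foursec} deals with the Fourier transform and the spherical vector, and section \ref{icsec} with the conjecture, in both cases leaving triality aside. Groups of type $D_4$ are treated in section \ref{D4sec}. Purity is proved in section \ref{puresec}.

\section{Formula for the spherical vector}\label{formsec}

Let $\F_q$ be the residue field of $F$, and let $\psi$ be a character of $F$ that is trivial on $\OO$ but not on $\pi^{-1}\OO$. For a vector, or a tuple of vectors, $v$ denotes the minimum of the valuations of the coordinates. For a lattice $M$ we write $M_F=M\otimes F$, and $1_M$ is the characteristic function of $M$. The polarization of a quadratic map $Q$ is $Q(w,w')=Q(w+w')-Q(w)-Q(w')$. A quadratic lattice of even rank is \emph{unimodular} if its polarization is perfect. Its \emph{sign} is $1$ if it is a sum of hyperbolic planes, and $-1$ otherwise.

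\subsection{Cubic forms}

Let $G$ be a simply connected simple group scheme over $\OO$ of type $D_k$ ($k\ge4$) or $E_k$. Let $P=LH$ be its Heisenberg parabolic, $Z$ the center of $H$, and $G_1=[L,L]$. Then $H/Z$ is a sum of two Lagrangian lattices $\La$ and $\La'$, with $\La=\OO\oplus J$. Here $J$ is a cubic Jordan algebra over $\OO$, whose rank we denote by $n$. It carries a cubic norm $N$ (the form $I_G$ of \cite{KP}) and a perfect trace form $(x,x')$. The gradient of $N$ is denoted by $x^\#$, and the polarization of $x^\#$ by $x\times x'$. There are three cases.

\begin{itemize}
\item[(E)] $G$ is of type $E_6,E_7,E_8$, and $s=1,2,4$ respectively. Then $J$ consists of the Hermitian $3\times3$ matrices over a composition algebra of rank $2s$ with norm $\mathrm n$. In terms of the diagonal entries $x_i$ and the off-diagonal entries $z_i$,
$$N=x_1x_2x_3-\textstyle\sum_i x_i\,\mathrm n(z_i)+\operatorname{tr}(z_1z_2z_3).$$
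We put $\sigma=(z_2,z_3)$, $w=(x_2,x_3,z_1)$ and $Q(w)=x_2x_3-\mathrm n(z_1)$.
\item[(D)] $G$ is of type $D_k$ or ${}^2D_k$, and $s=k-4$. Then $J=\OO\oplus W$ and $N=x_1Q(w)$. The trace form is $x_1x_1'+Q(w,\ov{w'})$ for an isometric involution $w\mapsto\ov w$.
\item[(T)] $G$ is of type ${}^3D_4$. Then $J$ is the ring of integers of the unramified cubic extension of $F$, and $N$ is its norm.
\end{itemize}

In cases (E) and (D) we have $J=\OO e_1\oplus\Sigma\oplus W$, where $\Sigma=0$ in case (D). The lattice $(W,Q)$ is unimodular of rank $2s+2$. Its sign $\eps$ equals $1$ exactly when $G$ is split. There is a quadratic map $\Ga:\Sigma\to W$ such that
\begin{equation}\label{Neq}
N(x_1,\sigma,w)=x_1Q(w)-Q(w,\Ga(\sigma)),\qquad Q(\Ga(\sigma))=0 .
\end{equation}
Let $w\cdot\sigma$ be the functional $Q(w,\Ga(\sigma,\,\cdot\,))$ on $\Sigma$. From \eqref{Neq} we get
\begin{equation}\label{Neq2}
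x_1N(x)=Q(x_1w-\Ga(\sigma)),\qquad \Ga(\sigma)\cdot\sigma=0 .
\end{equation}
Up to isomorphisms of lattices, the components of $x^\#$ are $Q(w)$, $w\cdot\sigma$ and $x_1w-\Ga(\sigma)$. We set $\tau=\eps q^s$. In all three cases we set $\De=\eps q^{(n+1)/2}$, with $\eps=1$ in case (T).

For $x_0\in F^*$ and $x\in J_F$ put
$$a=v(x_0),\qquad m=m(x_0,x)=v\bigl(x_0,\ x,\ x^\#/x_0,\ N(x)/x_0^2\bigr).$$
In case (D) put also $b=\max(0,a-v(x_1))$. Define $\ov f(x_0,x)=0$ if $m<0$, and for $m\ge0$
\begin{equation}\label{fbar}
\ov f(x_0,x)=\begin{cases}
(q\tau)^a(1+\tau+\dots+\tau^m)&\text{in case (E)},\\
q^a\tau^b(1+\tau+\dots+\tau^m)&\text{in case (D)},\\
q^a\chi(m+1)&\text{in case (T)},
\end{cases}
\end{equation}
where $\chi$ is the non-trivial Dirichlet character modulo $3$. For $y\in F^*$ set
\begin{equation}\label{fdef}
f(y,x_0,x)=\begin{cases}
\psi\bigl(-N(x)/x_0y\bigr)\,\ov f(x_0,x),&|y|\le|x_0|,\\
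\ov f(y,x),&|x_0|\le|y|.
\end{cases}
\end{equation}
The two expressions agree for $|x_0|=|y|$, since $m\ge 0$ then implies $N(x)/x_0y\in\OO$. For $l\ge0$ we write $f_l=f(\pi^l,\cdot,\cdot)$ and $\La_l=\La/\pi^l\La$. Finally, for $u\in J_F$ let
$$P_u(x_0,x)=\frac{N(x+x_0u)-N(x)}{x_0}=(x^\#,u)+x_0(x,u^\#)+x_0^2N(u).$$

\begin{lem}\label{basiclem}
For $u\in J$ one has $m(x_0,x+x_0u)=m(x_0,x)$. The function $f_l$ is supported on $\La$, factors through $\La_l$, and satisfies
\begin{equation}\label{Ueq}
f_l(x_0,x+x_0u)=\psi\bigl(-P_u(x_0,x)/\pi^l\bigr)f_l(x_0,x),\qquad u\in J.
\end{equation}
\end{lem}

\begin{proof}
The substitution $x\mapsto x+x_0u$ acts on the tuple defining $m$ by an integral unipotent matrix. So it preserves $m$ and $\ov f$. Suppose that $m\ge0$ and $a\le l$. Adding an element of $\pi^lJ$ to $x$ changes $N(x)/x_0\pi^l$ by an element of $\OO$. If $a<l$, the same holds when an element of $\pi^l\OO$ is added to $x_0$. For $a\ge l$ the function $f_l$ does not depend on $x_0$. This proves periodicity. So it is enough to check \eqref{Ueq} for $a\le l$, where it is immediate.
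\end{proof}

On functions on $\La_l$ we consider the Fourier transform
$$S\phi(x_0,x)=\De^{-l}\sum_{(x_0',x')\in\La_l}\psi\Bigl(\frac{x_0x_0'+(x,x')}{\pi^l}\Bigr)\phi(x_0',x').$$

\subsection{The Heisenberg model}\label{modelsec}

An irreducible smooth representation $\Pi$ of $G(F)$ is \emph{minimal} if its space of $(Z,\psi)$-coinvariants is a non-zero irreducible representation of $H(F)$ (see \cite{GS}, \cite{GK}). We recall the model of $\Pi$ in a form that does not require $G$ to be split.

Let $\omega$ be the highest root, and $\beta_0$ the simple root not orthogonal to $\omega$. The non-zero restrictions of the roots to the torus generated by $\omega^\vee$ and $\beta_0^\vee$ form a root system of type $G_2$, with simple roots $\beta_0$ (long) and $\delta$ (short). The root subgroup $e_\gamma$ is parametrized by $F$ if $\gamma$ is long, and by $J_F$ if $\gamma$ is short. The lattice $\La$ corresponds to $\beta_0$ and $\beta_0+\delta$, and $\La'$ corresponds to $\beta_0+2\delta$ and $\beta_0+3\delta$.

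By the Stone--von Neumann theorem, there is a non-zero functional $\lambda$ on $\Pi$, unique up to a scalar, that is invariant under $\La'_F$ and transforms under $Z(F)$ by $\psi$. To $\varphi\in\Pi$ we attach the function
$$\varphi(y,x_0,x)=\lambda\bigl(\beta_0^\vee(y)\,e_{\beta_0}(x_0/y)\,e_{\beta_0+\delta}(x/y)\,\varphi\bigr).$$
For fixed $y$ this gives the Schr\"odinger model of $H(F)$ with central character $t\mapsto\psi(yt)$. The element $\beta_0^\vee(t)$ acts by $(y,x_0)\mapsto(ty,x_0/t)$.

The groups $e_\delta$ and $e_{-\beta_0}$ normalize $Z\La'$ and its character, so they act on $\lambda$ by characters. These characters are invariant under $\delta^\vee(F^*)$, hence trivial. With the usual normalization of the root subgroups, we obtain the following.
\begin{itemize}
\item The element $e_\delta(u)$ acts by the operator of the Weil representation
$$\varphi\mapsto\psi(P_u(x_0,x)/y)\,\varphi(y,x_0,x+x_0u).$$
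\item The reflection $w_\delta\in G_1(\OO)$, which is a product of elements of $e_{\pm\delta}(J)$, interchanges $\La$ and $\La'$. So it acts on $H(\OO)$-invariant functions $\varphi(\pi^l,\cdot,\cdot)$ by a scalar multiple of $S^{\pm1}$.
\item The group $\SL_2$ attached to $\beta_0$ acts on the functions $\varphi(y,x_0,0)$ by linear changes of variables.
\end{itemize}
The reflection $s_{\beta_0}$ interchanges $e_\delta$ and $e_{\beta_0+\delta}$. Hence it acts by
$$A\varphi(y,x_0,x)=(e_\delta(x/y)\varphi)(-x_0,y,0)=\psi(-N(x)/x_0y)\,\varphi(-x_0,y,x).$$
For split $G$ these are the formulas of \cite{KS} and \cite[\S1.1]{KP}.

\begin{thm}\label{sphthm}
One has $Sf_l=f_l$ for all $l\ge0$. If $\varphi$ is a $G(\OO)$-invariant vector in a minimal representation of $G(F)$, then
$$\varphi(y,x_0,x)=\varphi(1,0,0)\,f(y,x_0,x),$$
where $f$ is given by \eqref{fbar} and \eqref{fdef}.
\end{thm}

For split $G$ this is \cite[Theorem 1.1.3]{KP}. In case (T), the numbers $\chi(m+1)$ are the coefficients of the Artin $L$-factor that is known to govern this representation; cf.\ \cite{K}, \cite{GGJ}.

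\subsection{The sheaves}\label{sheafsec}

An $\OO$-module $M$ of finite length has a Greenberg realization. This is a perfect group scheme over $\F_q$ whose points over a finite extension are $M\otimes\OO'$, where $\OO'$ is the corresponding unramified extension of $\OO$. As a scheme it is the perfection of an affine space, with the Teichm\"uller digits as coordinates. Perfection does not affect \'etale sheaves (see \cite[Appendix A]{Z}), and we use the words ``smooth'' and ``proper'' up to perfection. We usually denote a module and its realization by the same letter.

Fix an isomorphism $\ov{\mathbb Q}_\ell\simeq\mathbb C$, with $\ell\nmid q$. The Lang isogeny gives local systems $\LL_\psi$ of rank one on the modules $\pi^{-j}\OO/\OO$, with trace functions $\psi\circ\Tr$.

Let $X_l$ be the realization of $\La_l$. Its dimension $d=l(n+1)$ is even. Let $U_l\subset X_l$ be the open set where $x_0$ is a unit. Define $\KK_l$ by requiring that $\KK_l[d]$ be the Goresky--MacPherson extension of
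$$\LL_\psi\bigl(-N(x)/x_0\pi^l\bigr)[d]$$
from $U_l$ to $X_l$. For $l=0$ it is the constant sheaf on a point. The complex $\KK_l$ is pure of weight $0$. Every transformation that preserves $U_l$ and $N(x)/x_0$ preserves $\KK_l$.

We call a complex of Frobenius modules \emph{pure} if its $i$-th cohomology is pure of weight $i$ for all $i$. A complex of sheaves is \emph{pointwise pure} if all its stalks are pure. The invariants $a,b,m$ of a point of $X_l$ are computed from any lift with $v(x_0)\le l$.

\begin{thm}\label{icthm}
Let $l\ge0$.

\noindent
{\rm(i)} The trace function of $\KK_l$ is $f_l$. The same holds over every finite extension of $\F_q$, with $f_l$ attached to $G_{\OO'}$ and $\psi\circ\Tr$.

\noindent
{\rm(ii)} The complex $\KK_l$ is pointwise pure. For split $G$, its stalk at a point with invariants $a,b,m$ vanishes if $m<0$. If $m\ge0$, the stalk has Poincar\'e polynomial
$$\sum_{j=0}^m t^{2a(s+1)+2js}\ \ \text{in case {\rm(E)}},\qquad
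\sum_{j=0}^m t^{2a+2(b+j)s}\ \ \text{in case {\rm(D)}}.$$
\end{thm}

Purity excludes cancellation in the trace, so the Poincar\'e polynomials follow from (i) and the first assertion of (ii). A non-split group has the same geometric stalks as its split form.

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] A class in the Grothendieck group of sheaves is determined by its trace functions over all finite extensions. The simple perverse sheaves form a basis of this group \cite{La}.
\item[(F2)] The Fourier transform on a connected commutative unipotent group, over any base, is an equivalence. Up to shift and twist, it preserves perversity and purity \cite{La}, \cite{Sa}.
\item[(F3)] A pure complex is geometrically a direct sum of shifted simple perverse sheaves. Restriction to the zero locus of one function takes ${}^pD^{\ge0}$ to ${}^pD^{\ge-1}$ \cite[5.3.8, 5.4.5, 4.1.10]{BBD}.
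\item[(F4)] Let $\Gm$ act linearly on $X=X^+\times X^0\times X^-$, with positive, zero and negative weights on the three factors. Let $i:X^0\to X$ be the inclusion, $p:X^+\times X^0\to X^0$ the projection, and $\KK$ an equivariant complex. If $\KK$ is pure of weight $0$, then so is $p_!(\KK|_{X^+\times X^0})$. If $X^-=0$, then $p_!\KK\simeq i^!\KK$ and $p_*\KK\simeq i^*\KK$ for every equivariant $\KK$ \cite{Br}.
\end{enumerate}
In applications of (F4), $\Gm$ acts through Teichm\"uller representatives.

\section{Fourier transform}\label{foursec}

In this section we show that $Sf_l=f_l$ in cases (D) and (E), and we deduce the second assertion of Theorem \ref{sphthm} from the first.

\subsection{A function on a quadric}

Let $(M,Q)$ be a unimodular lattice of rank $2r$ and sign $\eps$. Put $\rho=\eps q^r$, and give $M$ volume $1$. For $t\in F^*$ and $2j+v(t)\le0$ we have the Gauss integral
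\begin{equation}\label{gauss}
\int_{\pi^jM}\psi\bigl(tQ(\eta)+Q(\eta,\xi)\bigr)d\eta=\rho^{v(t)}\psi(-Q(\xi)/t)\,1_{t\pi^jM}(\xi).
\end{equation}
It suffices to check this for a hyperbolic plane and for the norm form of the unramified quadratic extension, so it holds in every residue characteristic. For $e\ge0$ set
$$\Phi_e(w)=\sum_{j=0}^e(\rho/q)^j\,1_{\pi^jM}(w)\,1_{\pi^{e+j}\OO}(Q(w)).$$
This is the familiar Hecke translate of $1_M$ in the Weil representation.

\begin{lem}\label{quadlem}
{\rm(a)} One has $\rho^e\int\Phi_e(\eta)\psi(Q(\eta,w)/\pi^e)d\eta=\Phi_e(w)$.

\noindent
{\rm(b)} Let $\Phi$ be a Schwartz function on $M_F$. Suppose that its Fourier transform with kernel $\psi(Q(\cdot,\cdot))$ is supported on $\{Q\in t\OO\}$. Then
$$\int\Phi(\eta)\psi\bigl(tQ(\eta)+Q(\eta,\xi)\bigr)d\eta=\rho^{v(t)}\psi(-Q(\xi)/t)\,\Phi(-\xi/t).$$
\end{lem}

\begin{proof}
(a) Expanding $1_{\pi^{e+j}\OO}$ in characters gives
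$$q^e\Phi_e=\sum_{i+j\le e}\ \sum_{u\in(\OO/\pi^{e-i-j})^*}\rho^j\,\psi(u\pi^{i-j-e}Q)\,1_{\pi^jM}.$$
Here $i,j\ge0$, and the inner sum has one term when $i+j=e$. By \eqref{gauss}, the transform in (a) takes the term $(i,j,u)$ to the term $(j,i,-u^{-1})$.

(b) Write $\Phi$ as a Fourier integral and apply \eqref{gauss} with $j\ll0$.
\end{proof}

\subsection{Case (D)}

Let $\Phi_l(x_0,\xi,w)$ be the above function for the lattice $\OO^2\oplus W$ with the form $Q(w)-x_0\xi$. Here $\rho=q^2\tau=\De$. We claim that
\begin{equation}\label{Deq}
f_l(x_0,x_1,w)=\sum_{\xi\in\OO/\pi^l}\psi(-x_1\xi/\pi^l)\,\Phi_l(x_0,\xi,w).
\end{equation}
We may assume that $a\le l$. Put $m'=v(x_0,w,Q(w)/x_0)$, so that $m=m'-b$. The $j$-th term of $\Phi_l$ contributes only if $j\le m'$. In that case $\xi$ runs over the $q^{a-j}$ classes congruent to $Q(w)/x_0$ modulo $\pi^{l+j-a}$. The sum over them vanishes unless $j\ge b$. So the right-hand side of \eqref{Deq} equals
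$$\psi(-N(x)/x_0\pi^l)\,q^a\sum_{j=b}^{m'}\tau^j,$$
as claimed.

Under the partial Fourier transform \eqref{Deq}, the operator $S$ becomes the transform of Lemma \ref{quadlem}(a) followed by the isometry $(x_0,\xi,w)\mapsto(-\xi,-x_0,\ov w)$. Both fix $\Phi_l$. Hence $Sf_l=f_l$.

\subsection{Case (E)}\label{Esec}

Let $G_0$ be the semisimple group, of type $A_2\times A_2$, $A_5$ or $E_6$, that acts on $J$ preserving $N$. For $\zeta\in\Sigma_F$, the group $G_0(F)$ contains the unipotent transformation
\begin{equation}\label{gzeta}
g_\zeta(x_1,\sigma,w)=\bigl(x_1,\ \sigma+x_1\zeta,\ w+\Ga(\sigma,\zeta)+x_1\Ga(\zeta)\bigr).
\end{equation}

\begin{lem}\label{latlem}
Let $M\subset W_F$ be the lattice dual to $W+\Ga(\Sigma,\zeta)+\OO\,\Ga(\zeta)$. If $t\in F^*$ satisfies $v(t)=v(1,\zeta,\Ga(\zeta))$, then $(M,tQ)$ is unimodular of sign $\eps$.
\end{lem}

\begin{proof}
The dual lattice $M^\vee$ is the projection of $g_\zeta J$ to $W_F$. By the Iwasawa decomposition, $g_\zeta=p\kappa$, where $\kappa\in G_0(\OO)$ and $p$ preserves $Fe_1$ and $Fe_1+\Sigma_F$. Hence $M^\vee=p_W(W)$, where $p_W$ is the map induced by $p$ on the quotient $W_F$.

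Let $pe_1=t^{-1}e_1$. Since $Q(w)=\partial N/\partial x_1$ and $p$ preserves $N$, we have $Q(p_Ww)=tQ(w)$. Thus $M=t^{-1}M^\vee$ and $(M,tQ)\simeq(W,Q)$. Finally, $g_{-\zeta}e_1=t\kappa^{-1}e_1$ gives $v(t)=v(1,\zeta,\Ga(\zeta))$. Multiplying $t$ by a unit affects neither unimodularity nor the sign.
\end{proof}

Define an operator on functions on $\La_l$ by
$$S_1\phi(x_0,x_1,\sigma,w)=(q\tau)^l\int_W\phi(-x_1,x_0,\sigma,\eta)\,\psi(Q(\eta,w)/\pi^l)\,d\eta,$$
and define $S_2$, $S_3$ by permuting the indices $1,2,3$ cyclically. Direct substitution gives $S_1S_2S_3=S^{-1}$. Since $f_l$ is invariant under the cyclic permutation, it suffices to prove the following.

\begin{prop}
One has $S_1f_l=f_l$.
\end{prop}

\begin{proof}
The operator $S_1^2$ changes the signs of $x_0$, $x_1$ and $w$, so it fixes $f_l$. Also, $S_1$ interchanges the roles of $x_0$ and $x_1$. It is therefore enough to check the equality at points with
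$$c:=v(x_1)\le a\le l.$$
Fix such $x_0,x_1$ and fix $\sigma\in\Sigma$. Put
$$t=\frac{x_0}{x_1\pi^l},\qquad \gamma=\frac{\Ga(\sigma)}{x_1},\qquad e=v(x_1,\sigma,\gamma).$$
Then
$$f_l(-x_1,x_0,\sigma,\eta)=(q\tau)^c\,\psi\bigl(tQ(\eta)-Q(\eta,\gamma)/\pi^l\bigr)\,\Phi(\eta),$$
where $\Phi(\eta)$ is the sum of $\tau^j$ over $0\le j\le m(-x_1,x_0,\sigma,\eta)$.

By Lemma \ref{basiclem} we may replace $x_0$ by $0$ in this value of $m$. Let $M$ be the lattice of Lemma \ref{latlem} for $\zeta=\sigma/x_1$. Then $m(-x_1,0,\sigma,\eta)\ge j$ if and only if
$$j\le e,\qquad \eta\in\pi^jM,\qquad Q(\eta)\in\pi^jx_1\OO .$$
If $e<0$, then $\Phi=0$. If $e\ge0$, then $\Phi$ is the function $\Phi_e$ of the lattice $(M,\pi^eQ/x_1)$. This lattice is unimodular of sign $\eps$, because $v(1,\zeta,\Ga(\zeta))=e-c$.

By Lemma \ref{quadlem}(a), the Fourier transform of $\Phi$ with kernel $\psi(Q(\cdot,\cdot))$ is a multiple of $\Phi(x_1\,\cdot\,)$. So it is supported where $Q\in x_1^{-1}\OO\subset t\OO$. We apply Lemma \ref{quadlem}(b) to the lattice $W$, with $\xi=(w-\gamma)/\pi^l$. Using \eqref{Neq2} and $v(t)=a-c-l$, we get
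$$S_1f_l(x_0,x)=(q\tau)^a\,\psi(-N(x)/x_0\pi^l)\,\Phi(w'),\qquad\text{where } x_0w'+x_1w=\Ga(\sigma).$$

It remains to see that $m(-x_1,x_0,\sigma,w')=m(x_0,x_1,\sigma,w)$. By \eqref{Neq2}, both sides are equal to
$$v\bigl(x_0,\ x_1,\ \sigma,\ w,\ w',\ Q(w)/x_0,\ Q(w')/x_1,\ w\cdot\sigma/x_0\bigr),$$
since $w\cdot\sigma/x_0=-w'\cdot\sigma/x_1$.
\end{proof}

\subsection{Identification of the spherical vector}\label{idsec}

Assume that $Sf_l=f_l$ for all $l$; in case (T) this will be shown in section \ref{trisec}. By \eqref{Ueq}, the function $f_l$ is fixed by $e_\delta(J)$. It is also an eigenvector of $w_\delta$. Hence it is fixed by $e_{-\delta}(J)$, and therefore by $w_\delta$. So $w_\delta$ acts exactly by $S^{\pm1}$.

We now follow \cite[\S5]{KP}. Let $\varphi$ be $G(\OO)$-invariant, and put $\phi=\varphi-\varphi(1,0,0)f$. This function vanishes for $y\notin\OO$ and is invariant under $A$ and $\beta_0^\vee(\OO^*)$. Its restriction $\phi_l$ to $y=\pi^l$ is an $S$-invariant function on $\La_l$, and $\phi_0=0$.

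Suppose that $l\ge1$ and that $\phi_j=0$ for $j<l$. By $A$-invariance, $\phi_l$ is supported on $x_0\equiv0\bmod\pi^l$. By $S$-invariance it is then independent of $x_0$, so $\phi_l=0$. Thus $\phi=0$. \qed

\section{The Goresky--MacPherson extension}\label{icsec}

In this section we prove Theorem \ref{icthm}(i) in cases (D) and (E).

\subsection{Invariant functions}

Let $\II_l$ be the space of functions $\phi$ on $\La_l$ that are $S$-invariant, obey the transformation law \eqref{Ueq}, and satisfy
\begin{equation}\label{Teq}
\phi(tx_0,t^{-1}x_1,\sigma,tw)=\phi(x_0,x_1,\sigma,w),\qquad t\in\OO^*.
\end{equation}
We know that $f_l\in\II_l$. For a function $\phi$ on $\La_{l-2}$, let $\iota\phi$ be the function on $\La_l$ that is supported on $\pi\La_l$ and satisfies $\iota\phi(\pi x_0,\pi x)=\phi(x_0,x)$. The map $\iota$ commutes with $S$, and $\iota\phi\in\II_l$ if and only if $\phi\in\II_{l-2}$.

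\begin{lem}\label{basislem}
The functions $\iota^jf_{l-2j}$, $0\le j\le l/2$, form a basis of $\II_l$.
\end{lem}

\begin{proof}
Their supports show that they are linearly independent. Let $\phi\in\II_l$, with $l\ge1$. By \eqref{Ueq} and \eqref{Teq}, $\phi$ is proportional to $f_l$ on $U_l$. So we may assume that $\phi$ is supported where $\pi\mid x_0$. By $S$-invariance, $\phi$ is then invariant under $x_0\mapsto x_0+\pi^{l-1}\OO$. If $l=1$, this gives $\phi=0$.

Let $l\ge2$. Comparing \eqref{Ueq} at $x_0$ and at $x_0+\pi^{l-1}$, we find
$$\phi(x_0,x+\pi^{l-1}u)=\psi(-(x,u^\#)/\pi)\,\phi(x_0,x),\qquad u\in J.$$
So for $(x_0,x)$ in the support of $\phi$, the function $u\mapsto\psi((x,u^\#)/\pi)$ is a character. This means that $\psi((x,u\times u')/\pi)=1$ for all $u,u'\in J$. The elements $u\times u'$ generate $J$, hence $x\in\pi J$. Thus $\phi$ is supported on $\pi\La_l$. By $S$-invariance it is also invariant under $\pi^{l-1}\La$. Hence $\phi\in\iota\II_{l-2}$, and we conclude by induction.
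\end{proof}

Set
$$(\mu,\nu)=\begin{cases}(q\tau,\,q\tau^2)&\text{in case (E)},\\(q\tau,\,q)&\text{in case (D)},\end{cases}
\qquad h_j=\sum_{i=0}^j\mu^{j-i}\nu^i .$$
Note that $\mu\nu=\De$. Let $1_i$ be the characteristic function of $\pi^i\OO/\pi^l\OO$. Formula \eqref{fbar} gives
\begin{equation}\label{values}
f_l(\pi^j,0)=h_j\ \ (0\le j\le l),\qquad
\De^j(\iota^jf_{l-2j})(0,x_1e_1)=\sum_{i=j}^{l-j}\mu^{l-i}\nu^i\,1_i(x_1).
\end{equation}

From now on we consider trace functions over all finite extensions of $\F_q$ at once, and we identify them with classes by (F1). Under an extension of degree $r$, the numbers $q$ and $\tau$ are raised to the $r$-th power. On each locally closed subset of $X_l$ where $a,b,m$ are constant, $f_l$ is a polynomial in $q$ and $\tau$ times the trace function of a pull-back of $\LL_\psi$. So $f_l$ is a class on $X_l$.

Suppose that all trace functions of a class $g$ lie in the corresponding spaces $\II_l$. Then
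\begin{equation}\label{expansion}
g=\sum_{0\le j\le l/2}c_j\,\De^j\,\iota^jf_{l-2j},
\end{equation}
where the $c_j$ are virtual Frobenius modules. Indeed, the coefficients given by Lemma \ref{basislem} are determined by the triangular system
\begin{equation}\label{triang}
g(\pi^j,0)=\sum_{i\le j}c_i\De^ih_{j-i}.
\end{equation}

Let $g_l$ be the class of $\KK_l$. We may assume that $l\ge1$. The operator $S$ lifts to sheaves, and by (F2) it permutes the simple perverse sheaves on $X_l$.

\begin{lem}\label{selfduallem}
One has $S\KK_l\simeq\KK_l$, and $g_l\in\II_l$.
\end{lem}

\begin{proof}
The sheaf $\KK_l[d]$ occurs in the class $f_l$. All other simple perverse sheaves occurring in $f_l$ are supported outside $U_l$. Since $Sf_l=f_l$, the sheaf $S\KK_l[d]$ also occurs in $f_l$. If it were supported outside $U_l$, then $g_l$ would be invariant under $x_0\mapsto x_0+\pi^{l-1}\OO'$ for all $\OO'$. This fails on $U_l$, as one sees by taking $N(x)=1$. Hence $S\KK_l\simeq\KK_l$.

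The relations \eqref{Ueq} and \eqref{Teq} hold for the local system on $U_l$. The first of them involves tensoring with a local system defined on all of $X_l$. So both pass to the Goresky--MacPherson extension.
\end{proof}

Thus $g_l$ has an expansion \eqref{expansion} with $c_0=1$. We have to show that $c_j=0$ for $j\ge1$.

\subsection{Duality on a line}

For a virtual Frobenius module $c$, let $c^\vee$ denote its dual.

\begin{lem}\label{duallem}
The coefficients of $g_l$ satisfy $c_j^\vee=c_j$.
\end{lem}

\begin{proof}
Let $\Gm$ act on $(x_0,x_1,\sigma,w)$ with weights $(4,0,1,2)$. This action preserves $N(x)/x_0$ and contracts $X_l$ onto the line $\{(0,x_1e_1)\}\simeq\OO/\pi^l$. Let $\kappa$ be the inclusion of this line and $p$ the projection onto it.

The Verdier dual $D\KK_l$ is the pull-back of $\KK_l[2d](d)$ under $x_0\mapsto-x_0$, and this map preserves the fibers of $p$. By (F4),
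$$D(\kappa^*\KK_l)\simeq \kappa^!D\KK_l\simeq p_!\KK_l[2d](d).$$
Since $q^d=\De^{2l}$, this gives
\begin{equation}\label{dualeq}
D(\kappa^*g_l)=\De^{-2l}p_!g_l.
\end{equation}

By \eqref{values}, we have $\kappa^*g_l=\sum_{i=0}^l\gamma_i1_i$, where
$$\gamma_i=C_i\,\mu^{l-i}\nu^i,\qquad C_i=C_{l-i}=c_0+\dots+c_{\min(i,l-i)} .$$
Now $1_i$ is the class of the constant sheaf on an affine space of dimension $l-i$. So the left-hand side of \eqref{dualeq} is $\sum_i\gamma_i^\vee q^{i-l}1_i$.

On the other hand, the equality $Sg_l=g_l$ says that $\kappa^*g_l$ is $\De^{-l}$ times the Fourier transform of $p_!g_l$ on $\OO/\pi^l$. By Fourier inversion,
$$p_!g_l=\De^l\sum_i\gamma_{l-i}\,q^{i-l}\,1_i .$$
Hence \eqref{dualeq} reads $\gamma_i^\vee=\De^{-l}\gamma_{l-i}$. Since $\De=\mu\nu$, this means that $C_i^\vee=C_{l-i}=C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{icthm}(i) in cases (D) and (E)]
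Suppose that $j\ge1$ is the smallest index with $c_j\ne0$. By \eqref{triang},
$$c_j\De^j=g_l(\pi^j,0)-h_j .$$
The transformations in \eqref{Ueq} and \eqref{Teq} move $(\pi^j,0)$ over a dense open subset of $\pi^j\La_l$, which has codimension $j(n+1)$ in $X_l$. By the support condition, the stalk of $\KK_l$ at $(\pi^j,0)$ lies in degrees less than $j(n+1)$. So its weights are less than $j(n+1)$.

The same bound holds for $h_j$, because $\mu$ and $\nu$ have positive weights with sum $n+1$. Since $\De^j$ has weight $j(n+1)$, all weights of $c_j$ are negative. This contradicts $c_j=c_j^\vee\ne0$.
\end{proof}

\section{Groups of type $D_4$}\label{D4sec}

\subsection{The split form}

Here $N=x_1x_2x_3$. We use a resolution by chains of lattices. It is in the spirit of the treatment of the quadratic cone in \cite[\S2]{KP} and of the small map in \cite{LL}.

\begin{prop}\label{D4prop}
For split $G$ of type $D_4$, the complex $\KK_l$ is pointwise pure.
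\end{prop}

\begin{proof}
Consider chains of lattices $\OO^2=L_0\supset L_1\supset\dots\supset L_l$ with successive quotients of length one. They form an iterated $\mathbb P^1$-bundle (see \cite[\S1.4]{Z} for mixed characteristic). Let $\widetilde X$ parametrize such a chain together with two vectors $(x_0,x_2)$ and $(x_3,\xi)$ in $L_l/\pi^l\OO^2$. Then $\widetilde X$ is smooth, and it is proper over the space of all $(x_0,x_2,x_3,\xi)\in(\OO/\pi^l)^4$.

Take the direct image of the constant sheaf, and then its unnormalized Fourier transform in $\xi$ with kernel $\LL_\psi(-x_1\xi/\pi^l)$. By (F2), the result is a complex $\mathcal R$ on $X_l$ that is pure of weight $0$. If $x_0$ is a unit, then the chain is determined by $(x_0,x_2)$, and $\xi=x_2x_3/x_0$. So $\mathcal R$ agrees with $\KK_l$ on $U_l$. By (F3), the stalks of $\KK_l$ are subquotients of those of $\mathcal R$, compatibly with Frobenius. It remains to show that $\mathcal R$ is pointwise pure.

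The lattice $L_i$ has a basis $(\pi^{a_i},z_i)$, $(0,\pi^{i-a_i})$, with a unique $z_i\in\OO/\pi^{i-a_i}$. Fix $(x_0,x)$, and stratify the set of pairs $(L_\bullet,\xi)$ according to the integers $a_i$. A non-empty stratum has $\pi^{a_l}\mid x_0$ and $\pi^{a_l}\mid x_3$, and it is defined by
\begin{gather*}
z_{i+1}\equiv\pi^{a_{i+1}-a_i}z_i \pmod{\pi^{i-a_i}},\\
x_2\equiv z_l\,x_0/\pi^{a_l},\qquad \xi\equiv z_l\,x_3/\pi^{a_l}\pmod{\pi^{l-a_l}}.
\end{gather*}
These conditions are affine-linear over $\OO$ in $(z_\bullet,\xi)$. So the stratum is a torsor under a module of finite length, and the kernel restricts to a translate of a character sheaf on it. Its cohomology with compact support is zero, or one-dimensional and pure. Hence the stalk of $\mathcal R$ is pure.
\end{proof}

\subsection{Triality}\label{trisec}

Let $\KK$ be the complex $\KK_l$ of the split group. The symmetric group $\mathfrak S_3$ permutes $x_1,x_2,x_3$, and $\KK$ is canonically $\mathfrak S_3$-equivariant. In case (T), the pair $(X_l,\KK_l)$ is obtained from the split one by twisting Frobenius by a $3$-cycle $\varsigma$. We will use twice that every character of $\mathfrak S_3$ is trivial on $\varsigma$.

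For $0\le a\le l$, let $\KK^a$ be the restriction of $\KK$ to $\{x_0=\pi^a\}\simeq(\OO/\pi^l)^3$. For $c=(c_1,c_2,c_3)$ with $0\le c_i\le a$, put $|c|=\sum c_i$ and $Y_c=\prod_i\pi^{c_i}\OO/\pi^l\OO$. If $|c|\ge2a$, then $\LL_c=\LL_\psi(-x_1x_2x_3/\pi^{a+l})$ is a well-defined local system on $Y_c$.

\begin{lem}\label{multlem}
The complex $\KK^a[3l]$ is perverse. Its simple constituents are the sheaves $\LL_c(-a)[\dim Y_c]$ with $|c|\in\{2a,2a+1\}$, each with multiplicity one.
\end{lem}

\begin{proof}
We have $m=\sum_i\min(a,v(x_i))-2a$. If $m\ge0$, a point $x$ lies in $\binom{m+2}2$ of the $Y_c$ with $|c|=2a$, and in $\binom{m+1}2$ of those with $|c|=2a+1$. The difference is $m+1$. So the split case of Theorem \ref{icthm}(i) gives
\begin{equation}\label{classeq}
[\KK^a]=q^a\Bigl(\sum_{|c|=2a}[\LL_c]-\sum_{|c|=2a+1}[\LL_c]\Bigr).
\end{equation}
By Proposition \ref{D4prop}, $\KK^a$ is concentrated in degree $2a$ and has support of dimension $3l-2a$. Hence $\KK^a[3l]\in{}^pD^{\le0}$.

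The subspace $\{v(x_0)\ge a\}$ of $X_l$ is cut out by $a$ equations. By (F3), the restriction of $\KK[4l-a]$ to it lies in ${}^pD^{\ge0}$. The action \eqref{Teq} gives a smooth map of relative dimension $a$
$$(\OO/\pi^l)^*\times\{x_0=\pi^a\}\to\{v(x_0)\ge a\}.$$
The pull-back of $\KK$ under this map is the pull-back of $\KK^a$ from the second factor. Hence $\KK^a[3l]\in{}^pD^{\ge0}$. The constituents can now be read off from \eqref{classeq}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sphthm} and \ref{icthm}(i) in case (T)]
Over an extension of degree divisible by $3$ the group is split. Over any other extension it is again of type (T). So it suffices to work over $\F_q$.

By Lemma \ref{multlem}, the graded pieces of the weight filtration of $\KK^a[3l]$ are direct sums of simple sheaves with distinct supports. The group $\mathfrak S_3$ permutes these summands. Only those with $c_1=c_2=c_3$ contribute to the trace of the twisted Frobenius. On such a summand, the equivariant structure differs from the obvious one by a character of $\mathfrak S_3$, so $\varsigma$ acts in the obvious way.

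By \eqref{classeq}, the twisted trace at $(\pi^a,x)$ therefore vanishes unless $3v(x)\ge2a$. When $3v(x)\ge 2a$, it equals $q^a\psi(-N(x)/\pi^{a+l})$ multiplied by $1$, $-1$ or $0$, according as $a\equiv0$, $1$ or $2\bmod3$. Since $m=3\min(a,v(x))-2a$, this is $f_l(\pi^a,x)$. Both functions are invariant under $(x_0,x)\mapsto(N(t)x_0,tx)$ for $t\in J^*$, and $N(J^*)=\OO^*$. This proves Theorem \ref{icthm}(i).

The isomorphism $S\KK\simeq\KK$ of Lemma \ref{selfduallem} is $\mathfrak S_3$-equivariant up to a character, because $\KK[d]$ is geometrically simple. So it commutes with $\varsigma$ and descends to the twisted form. Hence $Sf_l=f_l$, and section \ref{idsec} completes the proof of Theorem \ref{sphthm}.
\end{proof}

\section{Purity of stalks}\label{puresec}

It remains to prove that $\KK_l$ is pointwise pure. We may assume that $G$ is split, and we freely pass to finite extensions of $\F_q$. The proof is by induction on $n$, starting from Proposition \ref{D4prop}.

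\subsection{Hyperbolic restriction}

Write the Peirce decomposition of $J$ as
$$J=\OO e_1\oplus\OO e_2\oplus\OO e_3\oplus J_1\oplus J_2\oplus J_3,$$
where $e_r\times z=-z$ for $z\in J_r$. In case (D) we have $J_2=J_3=0$. Elements of the first three summands are called \emph{diagonal}. Let $G_0$ be as in section \ref{Esec} in case (E), and let $G_0=\operatorname{Spin}(W)$ in case (D).

We choose a cocharacter $\theta$ of $\operatorname{Aut}(J)$ that fixes the $e_r$ and has weights $1,0,-1$. It gives a decomposition $J=J^+\oplus J'\oplus J^-$, where $J^+$ is the sum of the modules $J_r^+=J^+\cap J_r$. For each non-zero $J_r^+$ we also choose a group $B_r$ of automorphisms of $J$, isomorphic to $\Gm$ or $\SL_2$. The choices are as follows, where $V_i=\OO^2$.

\begin{itemize}
\item[$D_k$:] (with $k\ge5$) The cocharacter $\theta$ scales the two isotropic lines of a hyperbolic plane in $J_1$. The algebra $J'$ is that of $D_{k-1}$, the module $J^+=J_1^+$ has rank one, and $B_1=\theta(\Gm)$.
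\item[$E_6$:] $J$ consists of the $3\times3$ matrices, and $\theta$ is conjugation by $\diag(t,1,1)$. The algebra $J'$ is that of $D_5$, and $J^+=\OO E_{12}\oplus\OO E_{13}$. The two groups $B_r$ act by conjugation by $\diag(1,t^{-1},1)$ and by $\diag(1,1,t^{-1})$.
\item[$E_7$:] $J=\bigwedge^2(V_1\oplus V_2\oplus V_3)$, and $\theta$ is the coroot of $\SL(V_1)$. The algebra $J'$ is that of $D_6$, and $J^+\simeq V_2\oplus V_3$. The groups $B_r$ are $\SL(V_2)$ and $\SL(V_3)$.
\item[$E_8$:] Under $\prod_{i=0}^3\SL(V_i)\subset\operatorname{Spin}_8$ we have $J_r=(V_0\otimes V_r)\oplus(V_{r'}\otimes V_{r''})$, where $\{r,r',r''\}=\{1,2,3\}$. We take for $\theta$ the coroot of $\SL(V_0)$. The algebra $J'$ is that of $E_7$, and $J_r^+\simeq V_r$. We take $B_r=\SL(V_r)$.
\end{itemize}

In each case $B_r$ acts on $J_r^+$ by its standard representation, and it fixes the $e_i$ and the other summands of $J^+$. Let $\Theta$ be the set of conjugates of $\theta$ under the group of $\OO$-linear transformations preserving $N$. The standard cocharacter $\theta_r$ of $B_r$ belongs to $\Theta$; for $E_6$ this uses transposition. In case (E) we have $\rk J_r^+\le s$.

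Every element of $J$ is $G_0(\OO)$-conjugate to a diagonal one. To see this in case (E), use the Weyl group to move a coordinate of minimal valuation to the place of $x_1$, and then clear $\sigma$ by \eqref{gzeta}. The same procedure in $W$ finishes the argument and also covers case (D). Applied to $J'$, it diagonalizes elements of $J'$ by transformations that commute with $\theta$.

\begin{lem}\label{hlem}
For all $x_0$ and all $x\in J'$, the complex
$$R\Ga_c\bigl(\{x_0\}\times(x+J^+/\pi^lJ^+),\KK_l\bigr)$$
is pure.
\end{lem}

\begin{proof}
These complexes are the stalks of the hyperbolic restriction $\KK'$ of $\KK_l$ to the space $X_l'$ attached to $J'$. By (F4), $\KK'$ is pure of weight $0$. Its trace function is $\sum_{z\in J^+/\pi^l}f_l(x_0,x+z)$.

This function lies in the space $\II_l$ attached to $J'$. Indeed, \eqref{Ueq} holds because $N(x+z)=N(x)$ for $x\in J'$ and $z\in J^+$. Condition \eqref{Teq} holds because the transformation in it commutes with $\theta$. Finally, $S$-invariance holds because $J^+$ is the annihilator of $J'\oplus J^+$, and the ratio of the constants $\De$ for $J$ and $J'$ is $q^{\rk J^+}$.

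By \eqref{expansion} and Theorem \ref{icthm}(i), the class of $\KK'$ is a combination of twists of the complexes $\iota^j\KK_{l-2j}$ attached to $J'$. These are shifts of geometrically simple perverse sheaves, and they are pointwise pure by induction. Different perverse cohomology sheaves of $\KK'$ have different weights, so nothing cancels in its class. Hence all simple constituents of $\KK'$ are of this form, and $\KK'$ is pointwise pure.
\end{proof}

\subsection{From hyperbolic restrictions to stalks}

\begin{lem}\label{peellem}
Let $Y=(\OO/\pi^e)^\rho$ with $\rho=1$ or $2$, acted on by $\Gm(\OO/\pi^e)$ or $\SL_2(\OO/\pi^e)$ respectively. Let $\mathcal F$ be an equivariant complex on $Y$ of weights $\le0$. If $R\Ga_c(Y,\mathcal F)$ is pure and the stalks of $\mathcal F$ at all non-zero points are pure, then the stalk at $0$ is pure.
\end{lem}

\begin{proof}
A non-zero orbit $O_i=\pi^iY\setminus\pi^{i+1}Y$ has connected stabilizers, so the cohomology sheaves of $\mathcal F$ are geometrically constant on it. The orbit is the product of $\mathbb A^\rho\setminus\{0\}$ and an affine space. Hence $H_c^{j}(O_i,\mathcal F)$ has only the weights $j$ and $j-1$. Consider the exact sequence
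$$H_c^j(\pi^iY,\mathcal F)\to H_c^j(\pi^{i+1}Y,\mathcal F)\to H_c^{j+1}(O_i,\mathcal F).$$
If the first term has weight $j$, then the middle term has weights $\ge j$. It also has weights $\le j$, by Deligne's theorem. The lemma follows by induction on $i$.
\end{proof}

Fix $x_0$ with $a=v(x_0)\le l$, and restrict $\KK_l$ to $\{x_0\}\times J/\pi^lJ$. Every closed point of this space lifts to some $x$ with $x^\#\ne0$, over an unramified extension of $\OO$. For such $x$ put $h(x)=v(x)+v(x^\#)$. The following proposition completes the proof of Theorem \ref{icthm}.

\begin{prop}
Let $x\in J$ with $x^\#\ne0$.

\noindent
{\rm(A)} The stalk of $\KK_l$ at $x$ is pure.

\noindent
{\rm(B)} In case {\rm(E)}, let $\theta'\in\Theta$ fix $x$, and let $J^+_{\theta'}$ be its weight one submodule. Then the restrictions of the cohomology sheaves of $\KK_l$ to $x+J^+_{\theta'}$ are generated by their global sections over $\ov{\F}_q$.
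\end{prop}

\begin{proof}
We use induction on $h(x)$, over all unramified extensions of $\OO$ at once. By conjugation we may assume that $x$ is diagonal and that $\theta'=\theta$.

\smallskip\noindent
{\it Step 1: reduction to a quotient of $J^+$.}
Put $d_r=\min(v(x_{r'}),v(x_{r''}))$, where $\{r,r',r''\}=\{1,2,3\}$. Take the transformations \eqref{gzeta} with $e_1$ replaced by $e_i$, $i\ne r$, and with $\zeta\in J_r^+$. Since $\theta$ has no weight $2$, they act on $x+J^+$ as translations by $x_i\zeta$. Hence $\KK_l|_{x+J^+}$ is the pull-back of a complex $\GG$ on
$$Y=Y_1\times Y_2\times Y_3,\qquad Y_r=J_r^+/\pi^{\min(d_r,l)}J_r^+ .$$
This complex is equivariant under $\theta$ and under the groups $B_r$. By Lemma \ref{hlem}, $R\Ga_c(Y,\GG)$ is pure.

For $z\in J^+$ we have $N(x+z)=N(x)$ and $(x+z)^\#=x^\#-\sum_rx_rz_r$. So neither $v(x)$ nor $v(x^\#)$ increases when $z$ is added to $x$. Suppose that $v(z_r)<d_r$ for some $r$. Either $d_r=v(x)$, and then $v(x+z)<v(x)$. Or $v(x_r)+d_r=v(x^\#)$, and then $v((x+z)^\#)<v(x^\#)$. Thus (A) and (B) hold for $x+z$ whenever $z$ has non-zero image in $Y$. The same formulas give
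\begin{equation}\label{meq}
m(x_0,x+z)=\min\bigl(m(x_0,x),\ v(z),\ v(\textstyle\sum_rx_rz_r)-a\bigr).
\end{equation}
So each set $\{z\in Y: m(x_0,x+z)\ge j\}$ is empty or a submodule.

\smallskip\noindent
{\it Step 2: faces not passing through $0$.}
Let $0\ne z\in Y_r$, and let $Y'$ be a product of some of the other factors. We claim that $R\Ga_c(z+Y',\GG)$ is pure. If $Y'=0$, this is (A) for $x+z$. So we may assume that we are in case (E). Let $\HH$ be a cohomology sheaf of $\GG$.

Let $u\in Y$ be non-zero with $u_i=0$, and let $u'\in Y_i$. A conjugate of $\theta_i$ in $B_i$ fixes $x+u$ and has weight one on $u'$. By (F4), the sections of $\HH$ over $u+\OO u'$ are identified with the stalk at $u$. By (B) for $x+u$, they generate the stalk at $u+u'$. We conclude:
\begin{itemize}
\item[$(*)$] if a space of sections of $\HH$, defined on a subvariety containing $u+\OO u'$, generates the stalk at $u$, then it generates the stalk at $u+u'$.
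\end{itemize}

Conjugate $\theta_r$ in $B_r$ so that it has weight one on $z$. Then $\theta\theta_r^{-1}$ contracts $z+Y'$ to $z$, so the sections of $\HH$ over $z+Y'$ generate the stalk at $z$. Applying $(*)$ at most twice, we see that $\HH$ is globally generated on $z+Y'$.

All stalks on $z+Y'$ are pure. By Theorem \ref{icthm}(i) and \eqref{meq}, the sheaf $\HH|_{z+Y'}$ is either zero, or has rank one on a coset of a submodule and vanishes elsewhere. In the second case it is a quotient of the constant sheaf of rank one, so it is geometrically constant on this coset. A coset is an affine space, and the claim follows.

\smallskip\noindent
{\it Step 3: proof of {\rm(A)}.}
Apply Lemma \ref{peellem} to the direct image with compact support of $\GG$ on $Y_3$. Its hypotheses hold by Steps 1 and 2, so $R\Ga_c(Y_1\times Y_2,\GG)$ is pure. Repeating this with $Y_2$ and then with $Y_1$, we find that $R\Ga_c(Y_1,\GG)$ and the stalk of $\GG$ at $0$ are pure. This proves (A). The order of the factors is arbitrary, so $R\Ga_c(Y_r,\GG)$ is pure for every $r$.

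\smallskip\noindent
{\it Step 4: proof of {\rm(B)}.}
The cocharacter $\theta$ contracts both $Y$ and $Y_r$ to $0$, so a cohomology sheaf has the same sections over both. By $(*)$, it suffices to prove global generation on each $Y_r$.

Put $\rho=\rk J_r^+\le s$. All stalks of $\GG$ are now known to be pure. So the non-zero cohomology sheaves of $\GG|_{Y_r}$ are sheaves $\HH_j$, $0\le j\le m(x_0,x)$, of degree and weight $w_j=2a(s+1)+2js$. The sheaf $\HH_j$ has rank one on the submodule $M_j=\{m\ge j\}$ of $Y_r$ and vanishes elsewhere. By \eqref{meq}, $M_{j'}\supset\pi^{j'-j}M_j$ for $j\le j'\le m(x_0,x)$. We show that each $\HH_j$ is geometrically constant on $M_j$.

Suppose not, and take the largest $j$ for which this fails. The sheaf $\HH_j$ is constant on the $B_r$-orbits, which are linearly ordered. So one of the gluing maps between consecutive orbits is zero. Hence $\HH_j$ has a direct summand that is a constant sheaf on $M_j\setminus M$ extended by zero, for a submodule $M\subset\pi M_j$. This summand contributes to the spectral sequence
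$$H_c^*(Y_r,\HH^*(\GG))\Rightarrow H_c^*(Y_r,\GG)$$
a class of weight $w_j+2\dim M$ and of total degree one greater.

As in Lemma \ref{peellem}, all terms of total degree $i$ have weights $i$ or $i-1$. So all differentials vanish on our class. It can only be hit from a row $\HH_{j'}$ with $j'>j$. Such a sheaf is constant on $M_{j'}$, and its cohomology with compact support has weight
$$w_{j'}+2\dim M_{j'}\ge w_j+2s(j'-j)+2\dim\pi M_j-2\rho(j'-j-1)>w_j+2\dim M .$$
So the class survives. This contradicts the purity of $R\Ga_c(Y_r,\GG)$.
\end{proof}

\begin{thebibliography}{KPW}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, {\it Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Br]{Br} T.~Braden, {\it Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[EKP]{EKP} P.~Etingof, D.~Kazhdan, A.~Polishchuk, {\it When is the Fourier transform of an elementary function elementary?}, Selecta Math. 8 (2002), 27--66.

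\bibitem[GGJ]{GGJ} W.~T.~Gan, N.~Gurevich, D.~Jiang, {\it Cubic unipotent Arthur parameters and multiplicities of square integrable automorphic forms}, Invent. Math. 149 (2002), 225--265.

\bibitem[GS]{GS} W.~T.~Gan, G.~Savin, {\it On minimal representations definitions and properties}, Represent. Theory 9 (2005), 46--93.

\bibitem[GK]{GK} N.~Gurevich, D.~Kazhdan, {\it Automorphic functionals for the minimal representations of groups of type $D_n$ and $E_n$}, arXiv:2403.19640.

\bibitem[K]{K} D.~Kazhdan, {\it The minimal representation of $D_4$}, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progr. Math. 92, Birkh\"auser, 1990, 125--158.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, {\it Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36, AMS, 1980, 185--203.

\bibitem[KPW]{KPW} D.~Kazhdan, B.~Pioline, A.~Waldron, {\it Minimal representations, spherical vectors, and exceptional theta series I}, arXiv:hep-th/0107222.

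\bibitem[KP]{KP} D.~Kazhdan, A.~Polishchuk, {\it Minimal representations: spherical vectors and automorphic functionals}, arXiv:math/0209315.

\bibitem[KS]{KS} D.~Kazhdan, G.~Savin, {\it The smallest representation of simply laced groups}, in: Festschrift in honor of I.~I.~Piatetski-Shapiro, Part I, Israel Math. Conf. Proc. 2, 1990, 209--223.

\bibitem[LL]{LL} V.~Lafforgue, S.~Lysenko, {\it Geometrizing the minimal representations of even orthogonal groups}, arXiv:1101.1408.

\bibitem[La]{La} G.~Laumon, {\it Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem[R]{R} K.~Rumelhart, {\it Minimal representations of exceptional $p$-adic groups}, Represent. Theory 1 (1997), 133--181.

\bibitem[Sa]{Sa} M.~Saibi, {\it Transformation de Fourier--Deligne sur les groupes unipotents}, Ann. Inst. Fourier 46 (1996), 1205--1242.

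\bibitem[SW]{SW} G.~Savin, M.~Woodbury, {\it Structure of internal modules and a formula for the spherical vector of minimal representations}, J. Algebra 312 (2007), 755--772.

\bibitem[Z]{Z} X.~Zhu, {\it Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017), 403--492.

\end{thebibliography}

\end{document}
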